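\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}

\title{A Short Proof of the Lower Bound for\\
Random Walks on Polytopes of Constant Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milatz proved that the pivoting process ``one line and $n$ points'' in $\RR^r$
can have expected length $\Omega(\log^r n)$. We give a short, self-contained
proof with a constant that is at least as large for every $r$. It uses a new
point set, on which the pivoting process is exactly the following chase:
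$r$ tokens make random forward jumps on the integers, and no token may pass a
fixed multiple of the location of its predecessor. The bound follows from a
product formula for the probability of visiting a position. As in the original
work, it also holds for the \textsc{Random-Edge} simplex algorithm on grid
polytopes of corank $r$.
\end{abstract}

\section{Introduction}

The process ``one line and $n$ points'' is due to G\"artner, Solymosi,
Tschirschnitz, Valtr and Welzl~\cite{GSTVW}. Given a directed line and $n$
points in $\RR^r$, it maintains $r$ of the points whose convex hull meets the
line. In every step, a random point below their hyperplane is exchanged for one
of them. The process models the \textsc{Random-Edge} simplex algorithm, which
walks on a polytope by repeatedly following a uniformly random improving edge.
In this correspondence the polytope has $n$ facets and dimension $n-r$, and $r$
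is called its \emph{corank}.

For $r=2$ the worst-case expected number of steps is
$\Theta(\log^2 n)$~\cite{GSTVW}. Tschirschnitz~\cite{Tsch} obtained the lower
bound $\Omega(\log^3 n)$ for $r=3$, and Milatz~\cite{Mil18} obtained
$\Omega(\log^r n)$ for every fixed $r$. More precisely, Milatz exhibited
$n=\binom{r+1}{2}\ell$ points on which the expected number of steps is at least
\begin{equation}\label{eq:milatz}
  \frac{1}{r!^3}\Bigl(\ln\bigl(\ell+\tbinom r2\bigr)
                     -\ln\bigl(1+\tbinom r2\bigr)\Bigr)^r .
\end{equation}
If the corank is unrestricted, the expected number of steps can be
superpolynomial, as shown by Friedmann, Hansen and Zwick~\cite{FHZ}.

The only earlier proof for general $r$ that we know of is the one
in~\cite{Mil18}. It arranges the points in layers and divides the walk into
phases. It shows that sufficiently many phases reset the inner layers, and it
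compares each such phase with a process in one dimension less. To carry the
induction, the process is augmented by an adversarial starting position and by
random early termination, and the geometric lemmas are verified a second time
for projections of the inner layers.

\paragraph{Our results.}
For all $r\ge1$ and $n\ge 2r$ we construct $n$ points in $\RR^r$ on which the
expected number of steps is at least
\[
  \frac{\ln^r\lfloor n/r\rfloor}{r^r\,r!}.
\]
This is Theorem~\ref{thm:main}. Our points differ from those of~\cite{Mil18},
but for the same $r$ and $n$ our bound is never smaller
than~\eqref{eq:milatz}. We also recover the two other forms of Milatz's result.
A \emph{grid polytope} is a polytope that is combinatorially a product of
simplices.

\begin{theorem}\label{thm:lp}
Fix $r\ge1$. For every $n\ge2r$, some linear program with $n$ constraints and
$n-r$ variables has a vertex from which \textsc{Random-Edge} makes an expected
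number of $\Omega(\log^r n)$ pivoting steps.
\end{theorem}

\begin{theorem}\label{thm:polytope}
Fix $r\ge1$. For every $n\ge2r$, some grid polytope with $n$ facets and
dimension $n-r$, directed by a linear function, has a vertex from which the
directed random walk has expected length $\Omega(\log^r n)$.
\end{theorem}

The simplification comes from never resetting anything. Whenever one level of
the construction advances, it releases \emph{fresh} points to the next level.
This wastes points, but only polynomially many, and under the logarithm that
costs a constant factor. In return, the entire process is described by one rule.
No phases, augmented processes or comparisons between dimensions are needed.

Several ingredients are borrowed. We keep from~\cite{Mil18} the use of color
classes, recognized by their unique positive coordinate, to obtain a grid.
Counting the equally likely exits from a set of positions is a standard device
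that is also used there. Triangular systems with rapidly growing coefficients go
back to Klee and Minty~\cite{KM} and to the deformed products of Amenta and
Ziegler~\cite{AZ}. Our way of recognizing improving pivots is modeled on the
evaluation of policies in Markov decision processes, which is the language
of~\cite{FHZ}. The proof does not rely on any result of these papers.

\section{Prelude: A chase on a grid}\label{sec:chase}

Fix integers $r,b\ge1$. A \emph{position} is an integer vector
$x=(x_1,\dots,x_r)$ with $0\le x_i\le b\,x_{i-1}$ for all
$i\in[r]=\{1,\dots,r\}$, where we always put $x_0=1$. We regard $x_i$ as the
location of the $i$th token. A \emph{move} at $x$ is a pair of integers $(i,k)$
with $i\in[r]$ and
\begin{equation}\label{eq:move}
  x_i<k\le b\,x_{i-1}.
\end{equation}
It replaces $x_i$ by $k$, and the result is again a position. The \emph{chase}
starts at $\zero$ and makes uniformly random moves until none is left. Tokens
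only advance and $x_i\le b^i$, so the chase terminates and visits no position
twice.

\begin{lemma}\label{lem:chase}
The expected number of moves in the chase is at least $\ln^r(b+1)/r!$.
\end{lemma}

\begin{proof}
Choose integers $1=s_0\le s_1\le\dots\le s_r\le b$, and define a \emph{target}
$t=(t_1,\dots,t_r)$ by
\[
  t_0=1,\qquad t_i=b\,t_{i-1}-(s_i-s_{i-1}).
\]
Then $b(t_{i-1}-1)<t_i\le b\,t_{i-1}$, so $t$ is a position with positive
entries. Different sequences $s$ give different targets. We claim that the chase
visits $t$ with probability at least $1/(s_1\cdots s_r)$.

For $i\in[r]$, say that a position $x$ is in \emph{stage $i$} if $x_j=t_j$ for
all $j<i$ and $x_i<t_i$. The chase starts in stage $1$. At every position in
stage $i$, the moves that leave the stage are the same:
\begin{itemize}
\item for each $j<i$, the $s_j-s_{j-1}$ moves $(j,k)$ with
      $t_j<k\le b\,t_{j-1}$;
\item the $s_i-s_{i-1}+1$ moves $(i,k)$ with $t_i\le k\le b\,t_{i-1}$.
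\end{itemize}
These are $s_i\ge1$ moves in total. Hence the chase cannot terminate in stage
$i$, and wherever it enters the stage, it is equally likely to leave by each of
these moves. With probability $1/s_i$ it leaves by the move $(i,t_i)$. If $i=r$,
it has then reached $t$. If $i<r$, it has reached stage $i+1$, because just
before the move we had
\[
  x_{i+1}\le b\,x_i\le b(t_i-1)<t_{i+1}.
\]
Multiplying these conditional probabilities proves the claim.

The number of moves is at least the number of targets visited. Its expectation
is therefore at least
\[
  \sum_{1\le s_1\le\dots\le s_r\le b}\frac1{s_1\cdots s_r}
  \;\ge\;\frac1{r!}\Bigl(1+\frac12+\dots+\frac1b\Bigr)^r
  \;\ge\;\frac{\ln^r(b+1)}{r!},
\]
where the first inequality holds because an $r$-tuple has at most $r!$
rearrangements.
\end{proof}

\section{One line and $n$ points}

We recall the definitions, using the terminology of~\cite{Mil18}. Let
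$A\subseteq\RR^r$ be a set of $n$ points. Our line is $\RR\one$, directed by the
all-ones vector $\one$.

\paragraph{Pierced simplices.}
A set $S\subseteq A$ is \emph{pierced} if $\conv(S)$ meets the line. A pierced
set with $r$ elements is a \emph{pierced simplex}. We say that $A$ is in
\emph{general position} if each pierced simplex is affinely independent, has no
pierced proper subset, and spans a hyperplane that is not parallel to the line.
The points \emph{strictly below} $S$ are then those in the open halfspace
$\{z-\mu\one : z\in\aff(S),\ \mu>0\}$.

\paragraph{The random process.}
The \emph{pivoting process} starts at a given pierced simplex. When it is at
$S$, it draws $p$ uniformly from the points of $A$ strictly below $S$. It then
\emph{pivots with $p$}, that is, it passes to the unique pierced simplex in
$S\cup\{p\}$ other than $S$. It stops when no point of $A$ lies strictly
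below~$S$.

\section{Construction}\label{sec:construction}

We now turn the chase into a pivoting process. Let $n\ge2r$ and
$m=\lfloor n/r\rfloor\ge2$. Write $n=n_1+\dots+n_r$ with integers $n_i\ge m$,
and let $b\ge1$ be the largest integer with $b^r<m$. Every position of the chase
then satisfies $x_i<m$ for $0\le i\le r$.

\paragraph{Points and colors.}
Put $q_0=2$ and $q_i=q_{i-1}^{\,m}$. For $i\in[r]$ and $0\le k<n_i$ define the
affine function
\begin{equation}\label{eq:f}
  f_{i,k}(y)=q_i^{\,k}\,\bigl(y+1-q_{i-1}^{\lceil k/b\rceil}\bigr).
\end{equation}
The factor in parentheses will be positive exactly when token $i$ is allowed to
be at $k$. The factor $q_i^{\,k}$ will rank the allowed locations.

Put $w_0=2$ and $w_i=\min_k f_{i,k}(w_{i-1})-1$ for $i\in[r]$. The purpose of
this choice is to make all the numbers $c_{i,k}=f_{i,k}(w_{i-1})-w_i$ positive.
Our set $A$ consists of the points
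\[
  p_{i,k}=\frac{\ee_i-q_i^{\,k}\,\ee_{i-1}}{c_{i,k}}
  \qquad(i\in[r],\ 0\le k<n_i),
\]
where $\ee_1,\dots,\ee_r$ is the standard basis of $\RR^r$ and $\ee_0=\zero$. We
call $i$ the \emph{color} of $p_{i,k}$.

These $n$ points are distinct. Indeed, $i$ is the index of the last nonzero
coordinate of $p_{i,k}$, and for $i\ge2$ the direction of $p_{i,k}$ determines
$k$. For $i=1$ the denominators differ, since $f_{1,0}(2)=2$, while $f_{1,k}(2)$
is an odd multiple of $2^{mk}$ for $k\ge1$.

\begin{lemma}\label{lem:grid}
\leavevmode
\begin{enumerate}
\item[(a)] If $\sum_{p\in A}\lambda_p\,p=\mu\one$ with $\lambda\ge0$ and
$\lambda\ne0$, then $\mu>0$ and the support of $\lambda$ contains every color.
\item[(b)] The pierced simplices are the sets with exactly one point of each
color, and $A$ is in general position. The origin lies strictly below every
pierced simplex. Pivoting with $p$ replaces the point that has the color of $p$.
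\end{enumerate}
\end{lemma}

\begin{proof}
In a point of color $i$, coordinate $i$ is positive, the earlier coordinates are
nonpositive, and the later ones are zero.

(a) Let $j$ be the largest color in the support. Coordinate $j$ of the equation
gives $\mu>0$. Coordinate $i$ then shows that color $i$ occurs, for every $i$.

(b) By (a), every pierced set contains all colors. Conversely, let $S$ consist
of one point of each color. These points are the columns of a triangular matrix
with positive diagonal and no other positive entries. Back substitution solves
$\sum_{p\in S}\lambda_p\,p=\one$ with all $\lambda_p>0$. After scaling, we see
that $\conv(S)$ contains a point $\mu\one$ with $\mu>0$. As $S$ is linearly
independent, $\aff(S)$ is a hyperplane that misses the origin. So the line
crosses it at $\mu\one$, and the origin is strictly below it. A proper subset of
$S$ lacks a color and is not pierced. Finally, the only other $r$-subset of
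$S\cup\{p\}$ with all colors is the one described.
\end{proof}

Each position $x$ of the chase thus gives a pierced simplex
$S(x)=\{p_{1,x_1},\dots,p_{r,x_r}\}$.

\begin{lemma}\label{lem:below}
Let $x$ be a position. The point $p_{i,k}$ lies strictly below $S(x)$ if and
only if $(i,k)$ is a move at $x$.
\end{lemma}

\begin{proof}
Define integers $y_0=2$ and $y_i=f_{i,x_i}(y_{i-1})$, and let
$h=(y_1-w_1,\dots,y_r-w_r)$. Since $f_{i,k}$ has slope $q_i^{\,k}$ and
$y_0=w_0$, we have
\[
  \langle h,p_{i,k}\rangle
  =\frac{(y_i-w_i)-\bigl(f_{i,k}(y_{i-1})-f_{i,k}(w_{i-1})\bigr)}{c_{i,k}}
  =1+\frac{y_i-f_{i,k}(y_{i-1})}{c_{i,k}} .
\]
Taking $k=x_i$ shows that $S(x)$ spans the hyperplane $\langle h,z\rangle=1$.
The origin is below this hyperplane. Hence
\begin{equation}\label{eq:below}
  p_{i,k}\text{ is strictly below }S(x)
  \quad\Longleftrightarrow\quad
  f_{i,k}(y_{i-1})>f_{i,x_i}(y_{i-1}).
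\end{equation}

We show by induction on $i$ that
\begin{equation}\label{eq:sizes}
\begin{aligned}
  q_i^{\,k}\le f_{i,k}(y_{i-1})&<q_i^{\,k+1} &&\text{if } k\le b\,x_{i-1},\\
  f_{i,k}(y_{i-1})&\le0 &&\text{if } k> b\,x_{i-1}.
\end{aligned}
\end{equation}
We know that
\[
  q_{i-1}^{\,x_{i-1}}\le y_{i-1}<q_{i-1}^{\,x_{i-1}+1}.
\]
For $i=1$ this reads $2\le2<4$, and for $i>1$ it is the induction hypothesis
with $k=x_{i-1}$. If $k\le b\,x_{i-1}$, then $\lceil k/b\rceil\le x_{i-1}$. At
$y=y_{i-1}$, the factor in parentheses in~\eqref{eq:f} is then at least $1$ and
at most $y_{i-1}<q_{i-1}^{\,m}=q_i$. If $k>b\,x_{i-1}$, then
$\lceil k/b\rceil\ge x_{i-1}+1$, and that factor is an integer less than $1$.
This proves~\eqref{eq:sizes}.

Since $x_i\le b\,x_{i-1}$, it follows from~\eqref{eq:sizes} that the inequality
in~\eqref{eq:below} holds exactly when $x_i<k\le b\,x_{i-1}$. This is the
rule~\eqref{eq:move}.
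\end{proof}

\section{Analysis}

The three lemmas combine to give the main theorem.

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $n\ge2r$. The $n$-point set $A\subseteq\RR^r$ of
Section~\ref{sec:construction} is in general position, and the expected number
of steps of the pivoting process started at $S(\zero)$ is at least
\[
  \frac{\ln^r\lfloor n/r\rfloor}{r^r\,r!}
  \;\ge\;\frac{\ln^r\lfloor n/r\rfloor}{r!^3}.
\]
For fixed $r$ this is $\Omega(\log^r n)$.
\end{theorem}

\begin{proof}
General position is part of Lemma~\ref{lem:grid}. By Lemma~\ref{lem:below}, the
possible pivots at $S(x)$ correspond bijectively to the moves at $x$. By
Lemma~\ref{lem:grid}(b), pivoting with $p_{i,k}$ replaces $x_i$ by $k$. So the
pivoting process is the chase, and Lemma~\ref{lem:chase} applies. The maximality
of $b$ gives $(b+1)^r\ge m$, that is, $\ln(b+1)\ge(\ln m)/r$. This yields the
first bound. The second follows from
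$r!^2=\prod_{j=1}^r j(r+1-j)\ge r^r$.
\end{proof}

To compare this with~\eqref{eq:milatz}, let $n=\binom{r+1}2\ell$. For $\ell=1$
the bound~\eqref{eq:milatz} is zero. For $\ell\ge2$ the theorem applies and
gives at least~\eqref{eq:milatz}, because
$\lfloor n/r\rfloor\ge\ell\ge\bigl(\ell+\binom r2\bigr)/\bigl(1+\binom r2\bigr)$.

\paragraph{From points to polytopes.}
The extended Gale transform~\cite{GSTVW} translates such a result into the
language of polytopes. In our case the translation is short enough to do
directly.

\begin{proof}[Proof of Theorems~\ref{thm:lp} and~\ref{thm:polytope}]
Consider the problem of maximizing $\sum_p\lambda_p$ over
\[
  P=\Bigl\{\lambda\in\RR^A:\ \lambda\ge0,\ \sum_{p\in A}\lambda_p\,p=\one\Bigr\}.
\]
By Lemma~\ref{lem:grid}(a), $P$ has no nonzero recession direction, and the
support of each of its points contains all colors. By the proof of
Lemma~\ref{lem:grid}(b), each pierced simplex $S$ is the support of a unique
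point $\lambda^S\in P$. Averaging such points shows that every subset of $A$
containing all colors occurs as a support. The nonempty faces of $P$ correspond
to the supports, ordered by inclusion. Thus $P$ is combinatorially the product
of $r$ simplices with $n_1,\dots,n_r\ge2$ vertices. It has dimension $n-r$ and
$n$ facets. Its vertices are the points $\lambda^S$, and its edges exchange two
points of the same color.

Let $\langle h,z\rangle=1$ be the equation of $\aff(S)$. For every
$\lambda\in P$ we have
$\sum_p\lambda_p\langle h,p\rangle=\langle h,\one\rangle=\sum_p\lambda^S_p$, and
so
\[
  \sum_{p}\lambda_p-\sum_{p}\lambda^S_p
  =\sum_{p\notin S}\lambda_p\bigl(1-\langle h,p\rangle\bigr).
\]
The edge at $\lambda^S$ that brings in $p$ is therefore improving exactly when
$p$ is strictly below $S$. Hence the directed random walk on $P$ is the pivoting
process, and Theorem~\ref{thm:main} gives Theorem~\ref{thm:polytope}. In affine
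coordinates on $\aff(P)$, the problem is a linear program with $n-r$ variables
and $n$ inequalities, which gives Theorem~\ref{thm:lp}.
\end{proof}

\section{Conclusion}

\paragraph{Outlook.}
Our argument gives no general upper bound. For $r=2$ the bound $O(\log^2n)$
holds even for unique sink orientations~\cite{Mil17}, but we do not know whether
$O(\log^r n)$ holds for any $r\ge3$. The short proof also has a price in the
size of the numbers. Our coordinates are rationals with $O(n^{r+1})$ bits, which
is polynomial for fixed $r$, whereas those of~\cite{Mil18} have $O(r\log n)$
bits.

\paragraph{Remark on growing corank.}
Theorem~\ref{thm:main} holds for all $n\ge2r$, so $r$ may depend on $n$. Take
$r=\lfloor\frac12\sqrt{\ln n}\rfloor$. For large $n$ we have
$\ln\lfloor n/r\rfloor\ge\frac12\ln n\ge2r^2$. Since $r^r\,r!\le r^{2r}$, the
expected number of steps is then at least $2^r=2^{\Omega(\sqrt{\log n})}$. The
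corresponding remark in~\cite{Mil18} gives $(\ln n)^{\Omega(\ln^{1/s}n)}$ for
any $s>3$, at corank about $\ln^{1/s}n$.

\begin{thebibliography}{9}

\bibitem{AZ}
N.~Amenta and G.~M. Ziegler.
Deformed products and maximal shadows of polytopes.
In \emph{Advances in Discrete and Computational Geometry},
Contemporary Mathematics 223, pages 57--90. AMS, 1999.

\bibitem{FHZ}
O.~Friedmann, T.~D. Hansen, and U.~Zwick.
Subexponential lower bounds for randomized pivoting rules for the simplex
algorithm.
In \emph{Proc.\ 43rd ACM Symposium on Theory of Computing}, pages 283--292, 2011.

\bibitem{GSTVW}
B.~G\"artner, J.~Solymosi, F.~Tschirschnitz, P.~Valtr, and E.~Welzl.
One line and $n$ points.
\emph{Random Structures \& Algorithms}, 23(4):453--471, 2003.

\bibitem{KM}
V.~Klee and G.~J. Minty.
How good is the simplex algorithm?
In \emph{Inequalities III}, pages 159--175. Academic Press, 1972.

\bibitem{Mil17}
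M.~Milatz.
Directed random walks on polytopes with few facets.
arXiv:1705.10243, 2017.

\bibitem{Mil18}
M.~Milatz.
Random walks on polytopes of constant corank.
In \emph{Proc.\ 34th International Symposium on Computational Geometry},
LIPIcs 99, pages 60:1--60:14, 2018. Full version: arXiv:1802.09324.

\bibitem{Tsch}
F.~Tschirschnitz.
\emph{LP-related properties of polytopes with few facets}.
PhD thesis, ETH Z\"urich, 2003.

\end{thebibliography}

\end{document}
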